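\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\Fk}{\mathcal{F}}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Length of self-affine sets of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar self-affine set of affinity dimension one, with strongly
irreducible and proximal linear parts, has zero length unless it lies on a
Lipschitz arc and contains a subarc. No separation condition is assumed. The
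same holds in $\R^d$ if the norm is also almost multiplicative, as it is for
positive matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,\dots,A_m$ be invertible $d\times d$ matrices of norm less than one,
where $d\ge2$, and let $b_1,\dots,b_m\in\R^d$. They determine a {\em self-affine
set}, the unique nonempty compact set $\Lam$ such that
$$
\Lam=\bigcup_{i=1}^m S_i(\Lam),\qquad S_i(x)=A_ix+b_i .
$$
To see what our theorem says in a concrete case, take
\begin{equation}\label{eq-ex}
A_1=\frac1{10}\begin{pmatrix}4&1\\1&2\end{pmatrix},\qquad
A_2=\frac1{10}\begin{pmatrix}3&2\\2&5\end{pmatrix},
\end{equation}
and suppose that $S_1$ and $S_2$ have different fixed points. If the fixed
points differ by a multiple of $(1,1)$, then $\Lam$ is a rectifiable curve. For
{\em every} other choice, $\Lam$ is a Cantor set of Hausdorff dimension one and
zero length.

By length we mean the one-dimensional Hausdorff measure $\Hk^1$. Put
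$$
\rho:=\lim_{n\to\infty}\Big(\sum_{i_1,\dots,i_n}\|A_{i_1}\cdots A_{i_n}\|\Big)^{1/n}.
$$
The {\em affinity dimension} of Falconer \cite{Fal} is less than, equal to, or
greater than one according as $\rho$ is. If $\rho<1$, the natural covers show
that $\Hk^1(\Lam)=0$. We decide when the length is positive in the critical case.

\begin{theorem}\label{th-main}
Suppose that $\rho=1$ and that $(A_1,\dots,A_m)$ is strongly irreducible and
proximal. If $d\ge3$, suppose also that it is almost multiplicative. Then the
following are equivalent:
\begin{enumerate}
\item[(i)] $\Hk^1(\Lam)>0$;
\item[(ii)] the orthogonal projection of $\Lam$ to some line has positive length;
\item[(iii)] $\Lam$ is not totally disconnected;
\item[(iv)] $\Lam$ lies on a Lipschitz arc and contains a nondegenerate subarc.
\end{enumerate}
\end{theorem}

Here are the definitions. For a word $w=w_1\dots w_n$ write
$A_w=A_{w_1}\cdots A_{w_n}$. The matrices are {\em strongly irreducible} if they
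do not preserve a finite union of nonzero proper subspaces, and {\em proximal}
if the closure of the set of all $A_w/\|A_w\|$ contains a matrix of rank one. In
the plane, proximality fails only if all $S_i$ are similitudes in suitable
coordinates. The matrices are {\em almost multiplicative} if there is $\kappa>0$
such that
$$
\|A_uA_w\|\ge\kappa\|A_u\|\,\|A_w\|\quad\text{for all words }u,w .
$$
Matrices with positive entries are proximal and almost multiplicative, and for
them $\rho$ is the spectral radius of $A_1+\dots+A_m$. Finally, an arc $\Gamma$ is
a {\em Lipschitz arc} if some linear functional $\eta$ satisfies
$|\eta(x-y)|\ge|x-y|$ for all $x,y\in\Gamma$. Equivalently, $\Gamma$ is congruent
to the graph of a Lipschitz function on a segment. Invertible affine maps
preserve this class.

A self-similar set has positive Hausdorff measure in its similarity dimension
exactly when the Open Set Condition holds, by Hutchinson \cite{Hut} and Schief
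\cite{Sch}. For self-affine sets the corresponding problem is much less
understood, even where the dimension is known, as it is in the plane by
B\'ar\'any, Hochman and Rapaport \cite{BHR}. The closest work to ours is that of
B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY}. For dominated, strongly separated
planar systems of dimension $s\le1$, they relate positivity of $\Hk^s(\Lam)$ to
Ahlfors regularity and to the $\Hk^s$ measure of certain projections. For $s<1$
there are strongly irreducible examples of positive measure; see also
\cite{HL}. As far as we know, it was open whether there are any for $s=1$.
Theorem~\ref{th-main} shows that there are none. In dimension one, separation of
the pieces $S_i(\Lam)$ forces the measure to vanish, which is the opposite of the
self-similar situation.

Neither of the two main hypotheses can be dropped. A strongly separated planar
self-similar set of dimension one is a Cantor set of positive length, and it is
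strongly irreducible if one of the maps involves an irrational rotation. The
choice $A_1=A_2={\rm diag}(\frac12,\frac13)$, $b_1=0$, $b_2=(\frac12,\frac23)$ is
proximal and gives a Cantor set which projects onto $[0,1]$.

For self-similar sets of dimension one, it is the projections that vanish. Simon
and Solomyak \cite{SS} proved this for all radial projections of a non-collinear
planar set with the Open Set Condition. Ero\u{g}lu \cite{Er} and Farkas \cite{Far}
proved it for all orthogonal projections when the rotations are dense. Dimensions
greater than one are outside the scope of this paper; for these, see Peres
\cite{Per} and B\'ar\'any \cite{Bar}.

\section{Preliminaries}

The hypotheses of Theorem~\ref{th-main} are in force until the end of Section 4.
Let $\Sigma=\{1,\dots,m\}^{\mathbb N}$. Words are finite and may be empty. Two
words are {\em incomparable} if neither is a prefix of the other. We write
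$\bi|n$ for the prefix of $\bi\in\Sigma$ of length $n$, and $[w]$ for the set of
sequences with prefix $w$. Put $S_w=S_{w_1}\circ\dots\circ S_{w_n}$ and
$\Lam_w=S_w(\Lam)$, and let
$$
\Pi:\Sigma\to\Lam,\qquad \Pi(\bi)=\lim_{n\to\infty}S_{\bi|n}(0).
$$
Points of $\R^d$ are columns and linear functionals are rows, with standard basis
$e_1,\dots,e_d$. Thus, for a row $\om$, the set $\om\Lam\subset\R$ is a rescaled
projection of $\Lam$, and $\om\Lam_w$ is a translate of $(\om A_w)\Lam$. The class
of $\om\ne0$ in projective space is denoted by $\bar\om$, and Lebesgue measure on
$\R$ by $\Lk$.

Finite unions of subspaces satisfy the descending chain condition. Hence an
invertible matrix which maps such a union into itself permutes its maximal
subspaces. Passing to annihilators, we see that the action $\om\mapsto\om A_i$ on
rows is strongly irreducible too.

The three lemmas of this section belong to the theory of matrix products; compare
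Protasov \cite{Pro} for the first and Guivarc'h and Le Page \cite{GL} for the
other two. We prove them in the form we need.

\begin{lemma}\label{lem-norm}
There is a norm $h$ on rows such that
\begin{equation}\label{eq-h}
h(\om)=\sum_{i=1}^m h(\om A_i)\quad\text{for all }\om .
\end{equation}
\end{lemma}

\begin{proof}
For $0<z<1$ the sum $H_z(\om)=\sum_w z^{|w|}|\om A_w|$ over all words defines a
norm, and
$$
H_z(\om)=|\om|+z\sum_iH_z(\om A_i).
$$
Submultiplicativity gives $\sum_{|w|=n}\|A_w\|\ge\rho^n=1$. Since
$\|A\|\le\sum_j|e_jA|$, the maximum $M_z$ of $H_z$ on the unit sphere tends to
infinity as $z\to1$. The functions $H_z/M_z$ are 1-Lipschitz, so along a sequence
$z\to1$ they converge to a nonzero seminorm $h$ satisfying \eqref{eq-h}. Its
kernel is a proper invariant subspace, hence is zero.
\end{proof}

By \eqref{eq-h} and invertibility, there is $\alpha\in(0,1)$ such that
\begin{equation}\label{eq-alpha}
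\alpha h(\om)\le h(\om A_i)\le h(\om)\quad\text{for all }\om\text{ and }i .
\end{equation}
Also by \eqref{eq-h}, we can define finite measures on $\Sigma$ by
$$
\nu_\om[w]=h(\om A_w),\qquad \nu=\nu_{e_1}+\dots+\nu_{e_d}.
$$
Then $\nu[w]=c(A_w)$, where $c(B)=\sum_jh(e_jB)$ is a norm on matrices. In
particular, $\nu[w]$ is comparable to $\|A_w\|$, uniformly in $w$.

\begin{lemma}\label{lem-tan}
There is a bounded Borel map $\xi:\Sigma\to\R^d\setminus\{0\}$ such that
$d\nu_\om=|\om\xi|\,d\nu$ for every row $\om$. Moreover, for $\nu$-a.e.\ $\bi$, all
limit points of $A_{\bi|n}/\|A_{\bi|n}\|$ have rank one.
\end{lemma}

\begin{proof}
We use Furstenberg's martingale argument (see \cite{BL}). For a matrix $B\ne0$
consider the seminorm $h_B(\om)=h(\om B)/c(B)$. It is bounded by $|\om|$, depends
continuously on $B$, and does not change when $B$ is multiplied by a nonzero
scalar. For fixed $\om$, the functions
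$$
X_n(\bi)=h_{A_{\bi|n}}(\om)=\nu_\om[\bi|n]/\nu[\bi|n]
$$
form a bounded martingale, which converges a.e.\ to $d\nu_\om/d\nu$. For each word
$u$ there is $c_u>0$ such that $\nu[wu]\ge c_u\nu[w]$ for all $w$. Therefore
$$
c_u\sum_n\int\big(h_{A_{\bi|n}A_u}(\om)-X_n(\bi)\big)^2\,d\nu(\bi)
\le\sum_n\int(X_{n+|u|}-X_n)^2\,d\nu<\infty .
$$
Apply this to a countable dense set of rows and use equicontinuity. We find that
for a.e.\ $\bi$ there is a seminorm $h_\bi$ with $h_{A_{\bi|n}A_u}\to h_\bi$
pointwise, for every word $u$.

Fix such an $\bi$ and a limit point $B$ of $A_{\bi|n}/\|A_{\bi|n}\|$. Then
$h_\bi=h_{BA_u}$ for every $u$. By proximality, multiples of some $A_{u_n}$
converge to a product $y\eta$ of a nonzero column and a nonzero row. By
irreducibility, $BA_vy\ne0$ for some word $v$. Taking $u=vu_n$ and passing to the
limit gives $h_\bi=h_{BA_vy\eta}$. Thus $h_\bi(\om)=|\om\xi(\bi)|$ for a column
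$\xi(\bi)$ with $\sum_j|e_j\xi(\bi)|=1$. Requiring its first nonzero entry to be
positive makes $\xi$ Borel. Finally, $\{\om:\om B=0\}$ is the kernel of
$h_B=h_\bi$, which is a hyperplane, so $B$ has rank one.
\end{proof}

Let $Y$ be the set of rows $\om\ne0$ such that, for some column $y\neq0$, the matrix
$y\om$ is a limit of real multiples of products $A_w$. This set is nonempty,
closed in the space of nonzero rows, and invariant under nonzero scalars. It
satisfies $YA_i\subset Y$ for all $i$.

\begin{lemma}\label{lem-Y}
{\rm(a)} Let $\om\in Y$ and let $O$ be an open neighborhood of $\bar\om$. There is
$L$ such that for every row $\eta\ne0$, some word $v$ of length at most $L$
satisfies $\overline{\eta A_v}\in O$.

{\rm(b)} Every nonempty relatively open subset of $Y$ spans the space of rows.

{\rm(c)} In the almost multiplicative case, for each $\om\in Y$ the function
$|\om\xi|$ is $\nu$-essentially bounded away from zero.
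\end{lemma}

\begin{proof}
Let $\om\in Y$ and $t_nA_{u_n}\to y\om$.

(a) Given $\eta$, choose $w$ with $\eta A_wy\ne0$. Then
$t_n\eta A_wA_{u_n}\to(\eta A_wy)\om$, so $v=wu_n$ works for large $n$. The same word
works for all classes near $\bar\eta$, and projective space is compact.

(b) Suppose that such a subset lies in a proper subspace $E$. By (a), $Y$ is covered
by finitely many subspaces $EA_v^{-1}$. Let $Z$ be the smallest finite union of
subspaces containing $Y$. Since $Y\subset ZA_i^{-1}$, we have $ZA_i\subset Z$ for
all $i$. This contradicts strong irreducibility.

(c) Passing to the limit in
$\|t_nA_{u_n}A_w\|\ge\kappa\|t_nA_{u_n}\|\,\|A_w\|$ gives
$|\om A_w|\ge\kappa|\om|\,\|A_w\|$. So $\nu_\om$ dominates a positive multiple of $\nu$.
\end{proof}

\section{Proof of the main theorem}

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are
immediate. We begin with (i)$\Rightarrow$(ii), and then use a maximum principle to
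pass from one projection to all those given by $Y$. For dominated planar systems,
both steps have counterparts in \cite{BKY}.

\begin{lemma}\label{lem-proj}
If $\Lk(\om\Lam)=0$ for all rows $\om$, then $\Hk^1(\Lam)=0$.
\end{lemma}

\begin{proof}
Let $\eps>0$. The compact set $\om\Lam$ depends continuously on $\om$ in the
Hausdorff metric. By compactness of the sphere, there is $\delta>0$ such that, for
every unit row $\om$, the closed $\delta$-neighborhood of $\om\Lam$ has measure less
than $\eps$. So $\om\Lam$ is covered by at most $\eps/\delta$ intervals of length
$\delta$.

Call $w$ {\em thin} if $A_w/\|A_w\|$ is within $\delta$ of a matrix $y\om$ with
$|y|=|\om|=1$. In this case, cutting $\Lam$ along the preimages of those intervals
gives a cover of $\Lam_w$ by at most $\eps/\delta$ sets of diameter at most
$(1+\diam\Lam)\delta\|A_w\|$. If $w$ is not thin, cover $\Lam_w$ by itself. Doing this
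for all words of length $n$, we cover $\Lam$ by sets whose diameters add up to at most
$$
C\eps+C\nu\{\bi:\ \bi|n\text{ is not thin}\},
$$
with $C$ independent of $\eps$ and $n$. The last term tends to zero as $n\to\infty$,
by Lemma~\ref{lem-tan}.
\end{proof}

It remains to deduce (iv) from (ii), which we assume from now on. The function
$\Lk(\om\Lam)/h(\om)$ is upper semicontinuous on projective space, so it attains a
positive maximum. Multiplying $h$ by a constant, which does not change $\xi$, we make
this maximum equal to one. If it is attained at $\om$, then
$$
h(\om)=\Lk(\om\Lam)\le\sum_i\Lk(\om A_i\Lam)\le\sum_ih(\om A_i)=h(\om),
$$
so it is attained at every $\om A_i$ as well. The set of maximum points is closed,
and by Lemma~\ref{lem-Y}(a) it contains $Y$. Consequently, for all $\om\in Y$,
\begin{equation}\label{eq-tile}
\Lk(\om\Lam_w)=h(\om A_w),\qquad
\Lk(\om\Lam_u\cap\om\Lam_v)=0\ \text{ for incomparable }u,v.
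\end{equation}
The second assertion holds because the measures of the sets $\om\Lam_w$ with $|w|=n$
add up to the measure of their union. Split an integral over $\om\Lam$ into integrals
over these sets and let $n\to\infty$. For continuous $g$ and $\om\in Y$ this gives
\begin{equation}\label{eq-push}
\int_\Sigma g(\om\Pi(\bi))\,d\nu_\om(\bi)=\int_{\om\Lam}g(t)\,dt .
\end{equation}

\begin{lemma}[Interval Lemma]\label{lem-int}
There are a nonempty relatively open set $U\subset Y$ and a nonempty open interval
$J$ such that $J\subset\om\Lam$ for every $\om\in U$.
\end{lemma}

This lemma is proved in Section 4. With $U$ and $J$ fixed, we can describe the part
of $\Lam$ that lies over $J$.

\begin{prop}\label{prop-arc}
There is $\om_0\in U$ such that the closure $\Gamma$ of
$\{x\in\Lam:\ \om_0x\in J\}$ is a Lipschitz arc.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th-main} assuming Proposition~\ref{prop-arc}]
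The arc $\Gamma$ is contained in $\Lam$, and it contains a nonempty relatively open
subset of $\Lam$. Hence $\Lam_u\subset\Gamma$ for some word $u$. Then
$$
\Gamma\subset\Lam\subset S_u^{-1}(\Gamma),
$$
and $S_u^{-1}(\Gamma)$ is a Lipschitz arc. This is (iv).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-arc}]
The picture is as follows. By \eqref{eq-tile}, over almost all of $J$ the set $\Lam$
is the graph of a measurable function. If this function had a jump, a small tilt of
the projection would make the two sides of the jump overlap or move apart. As long as
the tilted row stays in $U$, overlaps are excluded by \eqref{eq-tile} and gaps by the
Interval Lemma. To rule out every kind of singularity at once, we differentiate
\eqref{eq-push} in $\om$.

We choose $\om_0\in U$ such that $\om_0\xi\ne0$ holds $\nu$-a.e. In the almost
multiplicative case any point of $U$ will do, by Lemma~\ref{lem-Y}(c). If $d=2$, the
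sets $\{\om\xi=0\}$ for different classes $\bar\om$ are disjoint, so only countably
many of them have positive measure. By Lemma~\ref{lem-Y}(b), the image of $Y$ in the
projective line is a perfect set. So $U$ meets uncountably many classes, and the choice
is possible.

After rescaling $U$ and $J$ and rotating the coordinates, we have $\om_0=e_1$. For
$s\in\R^{d-1}$ let $\om_s=(1,s)$, and put
$$
T=\om_0\Lam,\qquad Q=\{s\in\R^{d-1}:\ \om_s\in U\}.
$$
Lemma~\ref{lem-Y}(b) implies that
\begin{equation}\label{eq-span}
\{s\in Q:\ |s|<\eps\}\ \text{ spans }\R^{d-1}\text{ for every }\eps>0 .
\end{equation}
By \eqref{eq-tile}, for a.e.\ $t\in T$ there is exactly one $\bi(t)\in\Sigma$ with
$\om_0\Pi(\bi(t))=t$. By \eqref{eq-push}, the measurable map $t\mapsto\bi(t)$ carries
$\Lk|_T$ to $\nu_{\om_0}$. Define $f,p:T\to\R^{d-1}$ almost everywhere by
$$
\Pi(\bi(t))=(t,f(t)),\qquad \frac{\xi(\bi(t))}{\om_0\xi(\bi(t))}=(1,p(t)).
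$$
Then $f$ is bounded, and $\int_T|p|\,dt\le\int|\xi|\,d\nu<\infty$. In the almost
multiplicative case $p$ is essentially bounded. Our choice of $\om_0$ gives
$d\nu_{\om_s}=|\om_s\xi/\om_0\xi|\,d\nu_{\om_0}$, so \eqref{eq-push} becomes
\begin{equation}\label{eq-key}
\int_Tg\big(t+s\cdot f(t)\big)\,|1+s\cdot p(t)|\,dt=\int_{\om_s\Lam}g(t)\,dt,
\qquad s\in Q .
\end{equation}

\smallskip

{\sc Claim.} {\em We have $f'=p$ on $J$ in the sense of distributions.}

\smallskip

Let $W$ be the subspace of those $\sigma\in\R^{d-1}$ for which
$(\sigma\cdot f)'=\sigma\cdot p$ on $J$. For $g\in C_c^\infty(J)$ put
$$
\Psi_g(s)=\int_Jg(t+s\cdot f)\,(1+s\cdot p)\,dt .
$$
This is a $C^1$ function of $s\in\R^{d-1}$, and
$\nabla\Psi_g(0)=\int_J(g'f+gp)\,dt$. We evaluate it near zero in two situations.

If $\sigma\in W$, then $t+\sigma\cdot f(t)$ agrees a.e.\ with an absolutely continuous
function on $\bar J$ whose derivative is $1+\sigma\cdot p$. For small $\sigma$, this
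function sends the left endpoint of $J$ to the left of the support of $g$, and the right
endpoint to the right of it. The chain rule gives
\begin{equation}\label{eq-W}
\Psi_g(\sigma)=\int g\qquad\text{for small }\sigma\in W .
\end{equation}

If $s\in Q$, the right-hand side of \eqref{eq-key} equals $\int g$, by the Interval
Lemma. For small $s$ the integrand on the left vanishes outside $J$. Hence
\begin{equation}\label{eq-Q}
\Big|\Psi_g(s)-\int g\Big|\le2\|g\|_\infty\,\beta(s)\qquad\text{for small }s\in Q,
\end{equation}
where
$$
\beta(s):=\int_J\max\{-1-s\cdot p,\,0\}\,dt\le|s|\int_{\{|p|>1/|s|\}}|p|\,dt .
$$
Thus $\beta(s)=o(|s|)$, and if $p$ is bounded, then $\beta(s)=0$ for small $s$.

Suppose that $W\ne\R^{d-1}$. By \eqref{eq-span}, there are $s_n\in Q\setminus W$ tending
to zero. Write $s_n=\sigma_n+\tau_n$ with $\sigma_n\in W$ and $0\ne\tau_n\in W^\perp$.
Passing to a subsequence, we may assume that $\tau_n/|\tau_n|$ converges to a unit vector
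$\tau\in W^\perp$. We have $\beta(s_n)=o(|\tau_n|)$. Indeed, if $d=2$, then $W=\{0\}$ and
$\tau_n=s_n$, while if $d\ge3$, then $p$ is bounded. Now \eqref{eq-W} and \eqref{eq-Q}
give
$$
\tau\cdot\nabla\Psi_g(0)=\lim_{n\to\infty}\frac{\Psi_g(s_n)-\Psi_g(\sigma_n)}{|\tau_n|}=0
$$
for every $g\in C_c^\infty(J)$. This says that $\tau\in W$, a contradiction. The Claim
follows.

\smallskip

Redefine $f$ on a null set so that it is absolutely continuous on $\bar J$. Its graph
over $\bar J$ lies in $\Lam$, because $\Lam$ is closed. Conversely, let $x\in\Lam$ and
$\om_0x\in J$. Every small enough set $\Lam_w$ containing $x$ projects to a subset of $J$
of positive measure, so it contains points of the graph. Hence $x$ is on the graph. We
conclude that $\Gamma$ is the graph of $f$ over $\bar J$.

If $p$ is bounded, we are done. If $d=2$, fix $s\in Q\setminus\{0\}$ and let
$\varphi(t)=t+sf(t)$. By \eqref{eq-key},
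$$
\int_Jg(\varphi)\,|\varphi'|\,dt\le\int_\R g
$$
for all continuous $g\ge0$. By the area formula, $\varphi$ takes almost every value at
most once. Being continuous, it is therefore monotone. Let $\om=\pm\om_s$, with the sign
chosen so that $\om$ is nondecreasing along $\Gamma$. Every chord $z$ of $\Gamma$ then
satisfies
$$
|(\om_0+\om)z|=|\om_0z|+|\om z| .
$$
The right-hand side is a norm on $\R^2$, so $\Gamma$ is a Lipschitz arc.
\end{proof}

\section{Proof of the Interval Lemma~\ref{lem-int}}

We adapt Schief's argument with a maximal number of neighbors \cite{Sch}; see also
\cite{BG}. In our setting a configuration of neighbors depends on the direction of
projection. As in \cite{SS}, we use recurrence to find copies of it near a typical
point, seen from almost the same direction.

Fix $x_0\in\Lam$, and fix $D>0$ such that $\diam(\om\Lam)\le Dh(\om)$ for all rows $\om$.
Write
$$
r_\om(w)=h(\om A_w),\qquad a_\om(w)=\om S_w(x_0),
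$$
and let $I_\om(w)$ be the closed interval with center $a_\om(w)$ and radius $Dr_\om(w)$.
It contains $\om\Lam_w$.

Let $\om\in Y$ and let $u$ be a word. A family $\Fk$ of pairwise incomparable words is a
{\em stack} for $(\om,u)$ if every $v\in\Fk$ satisfies
\begin{equation}\label{eq-stack}
\frac\alpha2\,r_\om(u)<r_\om(v)<r_\om(u),\qquad |a_\om(v)-a_\om(u)|<3Dr_\om(u).
\end{equation}
The sets $\om\Lam_v$, $v\in\Fk$, lie in an interval of length $8Dr_\om(u)$. So
\eqref{eq-tile} shows that a stack has at most $16D/\alpha$ elements. Among the stacks for
all pairs $(\om,u)$, choose one of the largest size, say $\Fk_*$ for $(\om_*,u_*)$.

Let $V$ be the set of $\om\in Y$ such that $\Fk_*$ is a stack for $(\om,u_*)$. It contains
$\om_*$, is relatively open in $Y$, and is invariant under nonzero scalars.

\smallskip

{\sc Claim.} {\em If $\om\in Y$ and $\om A_w\in V$, then
$\om\Lam\cap I_\om(wu_*)\subset\om\Lam_w$.}

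\smallskip

For every word $v$ we have
$$
r_\om(wv)=r_{\om A_w}(v),\qquad a_\om(wv)=a_{\om A_w}(v)+\om S_w(0).
$$
Hence $\{wv:\ v\in\Fk_*\}$ is a stack for $(\om,wu_*)$. Put $r=r_\om(wu_*)$, and suppose
that $\om\Pi(\bj)\in I_\om(wu_*)$ for some $\bj\notin[w]$. Let $v'$ be the shortest prefix
of $\bj$ with $r_\om(v')<r$. By \eqref{eq-alpha}, it is nonempty and
$r_\om(v')\ge\alpha r$. The intervals $I_\om(v')$ and $I_\om(wu_*)$ meet, so their centers
are at most $2Dr$ apart. Thus $v'$ satisfies \eqref{eq-stack} with $u=wu_*$.

The word $v'$ is not a prefix of $w$, since $r_\om(v')<r\le r_\om(w)$. Also $w$ is not a
prefix of $v'$, since $\bj\notin[w]$. So $v'$ is incomparable with every word that begins
with $w$, and it can be added to the stack. This contradicts maximality and proves the
Claim.

\smallskip

Now fix $\om\in V$. We will show that
\begin{equation}\label{eq-goal}
I_\om(u_*)\subset\om\Lam .
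\end{equation}
Let $O$ be an open neighborhood of $\bar\om$, and take $L$ from Lemma~\ref{lem-Y}(a). Every
word $w$ has a continuation $v$ with $|v|\le L$ and $\overline{\om A_{wv}}\in O$. By
\eqref{eq-alpha},
$$
\nu_\om[wvu_*]\ge\alpha^{L+|u_*|}\,\nu_\om[w].
$$
The factor does not depend on $w$. It follows that $\nu_\om$-a.e.\ $\bi$ has infinitely many
prefixes of the form $w'u_*$ with $\overline{\om A_{w'}}\in O$. Let $O$ run through a
countable base at $\bar\om$. In view of \eqref{eq-push}, we can then choose $\bi$ such that
\begin{itemize}
\item $t=\om\Pi(\bi)$ is a Lebesgue density point of $\om\Lam$;
\item $\bi$ has prefixes $w^{(k)}u_*$ with $|w^{(k)}|\to\infty$ and
$\om A_{w^{(k)}}=\lambda_k\om_k$, where $\lambda_k\ne0$ are real and $\om_k\to\om$.
\end{itemize}

The intervals $I_k=I_\om(w^{(k)}u_*)$ contain $t$ and their lengths tend to zero. For large
$k$ we have $\om A_{w^{(k)}}\in V$, so the Claim gives
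$$
\frac{\Lk\big(\om_k\Lam\cap I_{\om_k}(u_*)\big)}{\Lk\big(I_{\om_k}(u_*)\big)}
=\frac{\Lk(\om\Lam_{w^{(k)}}\cap I_k)}{\Lk(I_k)}
=\frac{\Lk(\om\Lam\cap I_k)}{\Lk(I_k)}\longrightarrow1 .
$$
The first equality is the change of variable $y\mapsto\lambda_ky+\om S_{w^{(k)}}(0)$. In the
Hausdorff metric, $\om_k\Lam\to\om\Lam$ and $I_{\om_k}(u_*)\to I_\om(u_*)$. Hence the compact
set $\om\Lam$ is dense in $I_\om(u_*)$, which proves \eqref{eq-goal}.

The nondegenerate interval $I_\om(u_*)$ depends continuously on $\om$. So we may take for $J$
the open middle half of $I_{\om_*}(u_*)$, and for $U$ a small neighborhood of $\om_*$ in $V$.
\qed

\section{Concluding remarks}

Recall that the system is {\em strongly separated} if the sets $S_i(\Lam)$ are pairwise
disjoint. For such systems in the plane, no assumption on $\rho$ is needed.

\begin{corollary}\label{cor-sep}
Let $\Lam\subset\R^2$ be generated by a strongly separated, strongly irreducible system.
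If $0<\Hk^1(\Lam)<\infty$, then all $S_i$ are similitudes for some inner product.
\end{corollary}

\begin{proof}
Suppose that the matrices are proximal. By \cite{BHR}, for a strongly separated, strongly
irreducible, proximal planar system, the Hausdorff dimension of $\Lam$ equals the affinity
dimension. So $\rho=1$. Since $\Lam$ is totally disconnected, Theorem~\ref{th-main} gives
$\Hk^1(\Lam)=0$, a contradiction.

Thus the matrices are not proximal, which means that the products $A_w/|\det A_w|^{1/2}$ are
bounded. Their closure is a compact subsemigroup of $GL_2(\R)$, hence a compact group, and it
preserves an inner product.
\end{proof}

For two positive matrices, the theorem reduces positivity of the length to a linear condition.

\begin{corollary}\label{cor-two}
Let $m=2$ and $d\ge2$. Suppose that $A_1,A_2$ have positive entries and are strongly
irreducible, and that $A_1+A_2$ has spectral radius one. Let $q_i$ be the fixed point of $S_i$.
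Then $\Hk^1(\Lam)>0$ if and only if $q_2-q_1$ is a nonzero fixed vector of $A_1+A_2$. In this
case $\Lam$ is a Lipschitz arc.
\end{corollary}

\begin{proof}
An attractor of two contractions is connected if $\Lam_1\cap\Lam_2\ne\emptyset$ \cite{Hata}.
Otherwise $\Lam$ is a Cantor set. If $(A_1+A_2)(q_2-q_1)=q_2-q_1\ne0$, then
$S_1(q_2)=S_2(q_1)$. So $\Lam$ is connected and has positive length.

Conversely, let $\Hk^1(\Lam)>0$. By Theorem~\ref{th-main} and the dichotomy above, $\Lam$ is a
Lipschitz arc. Let $a,b$ be its endpoints. By \eqref{eq-tile}, the intersection of the subarcs
$\Lam_1$ and $\Lam_2$ contains no set $\Lam_w$, so it is a single point. Hence $z=b-a$ satisfies
$$
z=\pm A_1z\pm A_2z,
$$
where the sign at $A_i$ is positive exactly when $S_i$ preserves the orientation of the arc. The
vector $z^+$ of absolute values of the entries of $z$ satisfies $z^+\le(A_1+A_2)z^+$. Applying the
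positive left fixed vector of $A_1+A_2$, we see that equality holds. This forces $z=\pm z^+$ and
makes both signs above positive. So $z$ is fixed by $A_1+A_2$, and $\{a,b\}=\{q_1,q_2\}$.
\end{proof}

The matrices \eqref{eq-ex} are positive definite, have simple eigenvalues, and have no common
eigenvector, so they are strongly irreducible. Their sum fixes $(1,1)$. Corollary~\ref{cor-two},
together with the dimension formula of \cite{BHR}, gives the assertions made about them in the
Introduction.

\medskip

\noindent{\bf Remark.} We have not been able to remove almost multiplicativity when $d\ge3$. It
is used only in Proposition~\ref{prop-arc}; the equivalence of (i) and (ii) and the Interval Lemma
hold without it. Nor do we treat integer affinity dimensions $k\ge2$. There the projected sets
$\Lam_w$ have unbounded eccentricity, and the counting argument of Section 4 does not apply.

\end{document}
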